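\documentclass{amsproc}
\usepackage{amsmath,amssymb,mathrsfs,upgreek,hyperref}
\allowdisplaybreaks
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\SE}{\mathscr{E}}
\newcommand{\SH}{\mathscr{H}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\SJ}{\mathscr{J}}
\newcommand{\SK}{\mathscr{K}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
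\numberwithin{equation}{section}

\begin{document}

\title[Spectral Large Sieve on Arbitrary Windows]{The Spectral Large Sieve for
$\mathrm{PGL}_2(\mathbb{Z}[i])\backslash\mathrm{PGL}_2(\mathbb{C})$ on Arbitrary Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove an $\eps$-free large sieve inequality for an arbitrary
set of spectral parameters of $\PGL_2(\BZ[i])\backslash\PGL_2(\BC)$. It improves
the inequality of Qi and, for this group, answers a question of Watt on short
windows. For a $K\times P$ rectangle at height $T$ the bound is $(TK+N)(TP+N)$.
We show that this is the true order, for cusp forms alone and for all $N$, under
a flatness condition that holds for every square. On non-flat rectangles we save
a further power, and we relate the remaining gap to lattice points near a
parabola.
\end{abstract}

\maketitle

\section{Introduction}

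The spectral large sieve of Deshouillers and Iwaniec \cite{DI} was carried over
to $\mathbb{Q}(i)$ by Watt \cite{Watt}. Over this field a representation has two
spectral parameters, $\kappa\in\BR$ and $p\in\BZ$. For the family
$|\kappa|\le K$, $|p|\le P$ on $\PGL_2(\BZ[i])\backslash\PGL_2(\BC)$, and for
sequences supported on $|n|\asymp N$, Qi \cite[Theorem 1]{Qi} lowered Watt's
large sieve constant to
\begin{equation}\label{eq:Qi}
(K^2+P^2)\Big(KP+K^{1+\eps}+P^{1+\eps}+\frac{N^{2+\eps}}{KP}\Big).
\end{equation}

Both results concern rectangles centered at the origin. Over $\mathbb{Q}$, Luo
\cite{Luo} and Jutila \cite{Jutila} proved inequalities for short intervals high
in the spectrum. In the introduction of \cite{Watt} it is left open whether
Jutila's refinement has a counterpart over $\mathbb{Q}(i)$.

Our aim is to prove such a refinement at full level, for windows of any shape
and position, and to decide for which rectangles it is sharp. The answer is best
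read in the plane of the Casimir parameter $(\kappa-ip)^2$. There a long
rectangle becomes a neighborhood of a parabolic arc, and the large sieve
constant depends on whether the arc bends by more than the width of that
neighborhood.

\subsection{Notation}

Our setting is that of \cite{Qi}, except that we combine $\kappa$ and $p$ into
one complex number. Let $\CO=\BZ[i]$, $e[z]=\exp(2\pi i\Re z)$, and
\[
S(m,n;c)=\sum_{\alpha\delta\equiv1\,(\mathrm{mod}\,c)}
e\Big[\frac{\alpha m+\delta n}{c}\Big],
\]
where $m,n,c$ always denote non-zero elements of $\CO$. Let $\BD(z,r)$ be the
closed disc with center $z$ and radius $r$. Put
\[
\BA=\{\nu=\kappa-ip:\kappa\in\BR,\ p\in\BZ\},\quad
\chi_\nu(y)=|y|^{i\kappa}(y/|y|)^p=\exp(i\Re(\nu\log y)).
\]
A second variable in $\BA$ is written $\mu=t-ik$. An integral over $\BA$ means
$\sum_p\int\nd\kappa$, and $\BC$ carries the Lebesgue measure. With
$\nd^\times y=\nd y/|y|^2$, the Mellin transform and its inverse are
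\[
\tilde f(\mu)=\int_{\BC^\times}f(y)\chi_\mu(y)\nd^\times y,\qquad
f(y)=\frac1{4\pi^2}\int_{\BA}\tilde f(\mu)\chi_{-\mu}(y)\nd\mu .
\]
The Fourier transform is $\hat g(\rho)=\int_\BC g(\nu)\exp(2i\Re(\nu\rho))\nd\nu$.
Fix a Schwartz function $g_0\ge0$ such that $g_0\ge1$ on $\BD(0,2)$, and
$\hat g_0\ge0$ is supported in $\BD(0,1/10)$. For instance, take a multiple of
$\hat u^2$, where $u\ge0$ is a radial bump on $\BD(0,1/20)$.

Let $\Pi_c$ be the set of Hecke invariant irreducible cuspidal constituents of
$L^2(\PGL_2(\CO)\backslash\PGL_2(\BC))$. Each $\uppi\in\Pi_c$ is induced from
$(\chi_\nu,\chi_{-\nu})$ for some $\nu=\nu_\uppi\in\BA$, unique up to sign. It
has real Hecke eigenvalues $\lambda_\uppi(n)$ and harmonic weight
$\omega_\uppi=1/L(1,\mathrm{Sym}^2\uppi)$. The continuous spectrum is indexed by
$\BA_4=\{\nu\in\BA:4\mid p\}$, with
\[
\lambda_\nu(n)=\sum_{(a)(b)=(n)}\chi_\nu(a/b),\qquad
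\omega_\nu=|L(1,\chi_\nu^2)|^{-2}\ll_\eps(1+|\nu|)^\eps .
\]
The last bound is a standard consequence of the zero-free region (see
\cite{Coleman}).

For a Borel set $\Omega\subset\BC$ and a sequence $\ba=(a_{(n)})$ on ideals, let
\begin{align*}
\SC(\Omega,\ba)&=\sum_{\uppi:\ \nu_\uppi\in\pm\Omega}\omega_\uppi
\Big|\sum_{(n)}a_{(n)}\lambda_\uppi(n)\Big|^2,\\
\SE(\Omega,\ba)&=\int_{\BA_4\cap\Omega}\omega_\nu
\Big|\sum_{(n)}a_{(n)}\lambda_\nu(n)\Big|^2\nd\nu .
\end{align*}
Let $\Delta_c(\Omega,N)$ and $\Delta(\Omega,N)$ be the suprema of $\SC$ and of
$\SC+\SE$ over all $\ba$ supported on $|n|\le N$ with $\ell^2$-norm $\|\ba\|=1$.
Both are non-decreasing in $\Omega$ and $N$, and subadditive in $\Omega$. A
sequence on $\CO$ is regarded as a sequence on ideals by summing over
associates; this at most doubles its norm.

By a \emph{rectangle} we mean a set
\begin{equation}\label{eq:rect}
\Omega=\{\kappa-ip\in\BC:|\kappa-\kappa_0|\le K,\ |p-p_0|\le P\},
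\qquad K,P\ge1/2,
\end{equation}
with any center $\nu_0=\kappa_0-ip_0\in\BC$. We attach to it
\[
T=|\nu_0|+K+P,\qquad L=\max(K,P),\qquad W=\min(K,P).
\]
Its long axis has direction $\iota=1$ if $K\ge P$, and $\iota=i$ otherwise. The
line containing this axis is at distance $d=|\Im(\bar\iota\nu_0)|$ from the
origin; thus $d=|p_0|$ or $|\kappa_0|$ respectively. Put
\[
L_0=\min\big(L,\,T\sqrt{W/d}\big),
\]
and call $\Omega$ \emph{flat} if $L_0=L$, that is, if $dL^2\le T^2W$.

\subsection{Main Results}

\begin{thm}\label{thm:upper}
For any Borel set $\Omega\subset\BC$ and any $N\ge1$,
\begin{equation}\label{eq:area}
\Delta(\Omega,N)\ll
\mathrm{Area}\Big(\bigcup_{\nu\in\Omega}\BD(\nu^2,|\nu|+N)\Big).
\end{equation}
In particular, for any rectangle \eqref{eq:rect},
\begin{equation}\label{eq:product}
\Delta(\Omega,N)\ll(TK+N)(TP+N).
\end{equation}
The implied constants are absolute.
\end{thm}

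For $\nu_0=0$ the bound \eqref{eq:product} is $(K+P)^2(KP+N)+N^2$, which
contains \eqref{eq:Qi} because $2N\le KP+N^2/KP$. The main gain is away from the
origin. On a unit square with $|\kappa_0|\asymp|p_0|\asymp T$, one gets
$T^4+N^{2+\eps}$ from \eqref{eq:Qi}, and $T^2+N^2$ from \eqref{eq:product}.

\begin{thm}\label{thm:lower}
For any rectangle with $T$ larger than an absolute constant, and any $N\ge1$,
\begin{equation}\label{eq:lower}
\Delta_c(\Omega,N)\gg T^2KP+TL_0N+N^2 .
\end{equation}
Hence, if the rectangle is flat, then with absolute constants
\[
\Delta_c(\Omega,N)\asymp\Delta(\Omega,N)\asymp(TK+N)(TP+N).
\]
\end{thm}

All squares are flat, and so are all rectangles with $L\le\sqrt{TW}$, wherever
they are placed. Thus the bound $T^2KP+N^2$ (size of the family plus length of
the sum) is exact on every square, but fails on thin rectangles in every part of
the spectrum. The next theorem shows that the middle term of \eqref{eq:lower} is
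the correct one for non-flat rectangles too.

\begin{thm}\label{thm:curved}
For any rectangle, any $N\ge1$, and any $\eps>0$,
\begin{equation}\label{eq:curved}
\Delta(\Omega,N)\ll_\eps T^\eps\Big(T^2KP+TL_0N+\frac{L}{L_0}N^2\Big).
\end{equation}
\end{thm}

At $N=T\sqrt{WL_0}$ this is smaller than \eqref{eq:product} by a factor
$\gg T^{-\eps}\sqrt{L/L_0}$, since $L_0^2\ge LW$. So, up to $T^\eps$, flatness
is necessary as well as sufficient for \eqref{eq:product} to be sharp for all
$N$.

\subsection{Bilinear Forms with Kloosterman Sums}

For $F\in C_c^\infty(\BC)$ define
\[
\SI_F(z)=\int_\BC F(\rho)e^{2i\Re(z\cosh\rho)}\nd\rho,\qquad
\|F\|_*=\int_\BA\Big|\int_\BC F(\rho)e^{i\Re(\mu\rho)}\nd\rho\Big|\nd\mu .
\]
Fix a square root of each Gaussian integer. Theorem \ref{thm:upper} rests on the
following estimate. The Weil bound is not used in this paper.

\begin{prop}\label{prop:bilinear}
Let $F$ be supported in $\BD(0,R)$. Let $\ba$ and $\bb$ be sequences on $\CO$
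supported on $N_1/2<|m|\le N_1$ and $N_2/2<|n|\le N_2$. Then
\[
\sum_{m,n}a_mb_n\frac{S(m,n;c)}{|c|^2}
\SI_F\Big(\frac{2\pi\sqrt m\sqrt n}{c}\Big)
\ll_R\Big(\frac{N_1}{N_2}+\frac{N_2}{N_1}\Big)^{1/2}\|F\|_*\|\ba\|\|\bb\| .
\]
\end{prop}

\subsection{Discussion on the Non-flat Case}

We do not determine the order of $\Delta(\Omega,N)$ in every case. What remains
is the range of non-flat rectangles in which $N<TL$ and the last term of
\eqref{eq:curved} dominates. Here a lattice point problem intervenes.

\begin{thm}\label{thm:lattice}
There is an absolute constant $C_0$ with the following property. Let $T\ge C_0$,
let $z\in\BC$ have $|z|=N\ge C_0T^{4/3}$, and let $\Omega\subset\BC$. Let $J$ be
the number of $n\in\CO$ such that, for one of the two square roots,
\[
\BD(\sqrt{zn},T^{1/3})\subset\{\nu\in\Omega:T/2\le|\nu|\le T\}.
\]
Then $\Delta_c(\Omega,N)\gg JN^2$.
\end{thm}

\begin{cor}\label{cor}
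Let $\Omega$ be the rectangle $|\kappa|\le K$, $|p-p_0|\le P$, where $K$ is
large, $P\le K$, and $1\le\sqrt N\le p_0\le K$. Then
\[
\Delta(\Omega,N)\ll_\eps K^\eps\big(K^3P+KN^{4/3}p_0^{1/3}\big).
\]
If $P\ge2K^{1/3}$, then also $\Delta_c(\Omega,N)\gg K^3P+KN^{3/2}$.
\end{cor}

For $p_0\asymp\sqrt N$ the two bounds agree up to $K^\eps$. The choice $p_0=K$,
$P=2K^{1/3}$, $N=K^{5/3}$ shows that the factor $L/L_0$ cannot be dropped from
\eqref{eq:curved}: the lower bound is $K^{7/2}$, while the right side of
\eqref{eq:lower} is $\asymp K^{10/3}$.

For $p_0=K$ and $X=K^2/N$, the last terms in Corollary \ref{cor} are
$N^2X^{2/3}$ and $N^2X^{1/2}$. In this case $J$ counts lattice points near a
parabolic arc of size $X$, and $2/3$ is van der Corput's exponent for that
problem. By Theorem \ref{thm:lattice}, lowering $2/3$ to $1/2$ in the large
sieve would do the same for this count. We leave this open.

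\section{Proof of Proposition \ref{prop:bilinear}}

We use the substitution that makes the phase linear in $m$ and $n$. It is
familiar from the twisted large sieve; see \cite{Young} and \cite[\S3]{Qi2}.

Let $F^\natural(u)=\sum_{\exp\rho=u}F(\rho)$. The $L^1$-norm of its Mellin
transform is $\|F\|_*$. On putting $\exp\rho=u\sqrt m/\sqrt n$ and
$U=\sqrt{N_2/N_1}$, we get
\[
\SI_F\Big(\frac{2\pi\sqrt m\sqrt n}{c}\Big)=\int_{|u|\asymp U}
e\Big[\frac{mu+n/u}{c}\Big]F^\natural\Big(\frac{u\sqrt m}{\sqrt n}\Big)
\nd^\times u ,
\]
over an annulus independent of $m$ and $n$. Apply Mellin inversion to
$F^\natural$ and open the Kloosterman sum. The bilinear form is then at most
\[
\frac{\|F\|_*}{|c|^2}\sup_\mu\sum_{\alpha\delta\equiv1\,(\mathrm{mod}\,c)}
\int_{|u|\asymp U}\Big|A_\mu\Big(\frac{\alpha+u}{c}\Big)
B_\mu\Big(\frac{\delta+1/u}{c}\Big)\Big|\nd^\times u,
\]
where $A_\mu(\xi)=\sum a_m\chi_{-\mu}(\sqrt m)e[m\xi]$ and
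$B_\mu(\xi)=\sum b_n\chi_\mu(\sqrt n)e[n\xi]$. The discs $\BD(\alpha,O(U))$
cover each point of $\BC/c\CO$ at most $O(1+U^2)$ times. So by Parseval
\[
\sum_\alpha\int_{|u|\asymp U}\Big|A_\mu\Big(\frac{\alpha+u}{c}\Big)\Big|^2
\nd^\times u\ll(1+U^{-2})|c|^2\|\ba\|^2 .
\]
The same holds for $B_\mu$ with $1/U$ in place of $U$, and Cauchy--Schwarz
finishes the proof. \qed

We also record a hybrid large sieve of Gallagher's type \cite{Gallagher}.

\begin{lem}\label{lem:hybrid}
For $C,M,N\ge1$ and $\mu_0\in\BC$,
\[
\sum_{|c|\le C}\ \sum_{\alpha\in(\CO/c)^\times}\int_{\BA\cap\BD(\mu_0,M)}
\Big|\sum_{|n|\le N}a_n\chi_\mu(n)e\Big[\frac{\alpha n}{c}\Big]\Big|^2\nd\mu
\ll(N^2+C^4M^2)\|\ba\|^2 .
\]
\end{lem}

\begin{proof}
Majorize the disc by $g_0((\mu-\mu_0)/M)$. By Poisson summation, the integral of
$\chi_\mu(m/n)$ against this weight vanishes unless $|m-n|\le N/M$. Hence, at
the cost of a constant, we may split $\ba$ along squares of side $N/M$ and treat
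each square separately. For fixed $\mu$, the large sieve of Huxley \cite{Huxley}
on such a square has constant $O(N^2/M^2+C^4)$. The weight has mass $O(M^2)$.
\end{proof}

\section{\texorpdfstring{Kuznetsov and Vorono\"i Formulae for
$\PGL_2(\BZ[i])$}{Kuznetsov and Voronoi Formulae}}

Let $G$ be a real function on $\BC$ with $\hat G\in C_c^\infty(\BC)$. Put
$h(\nu)=G(\nu)+G(-\nu)$, and let $F$ be the Fourier transform of
$|\nu|^2G(\nu)$. Then $h$ is even, entire in $\kappa$, and of rapid decay in
horizontal strips. We use the trace formula of Bruggeman and Motohashi
\cite[Theorem 10.1]{BM} in the following form.

\begin{lem}\label{lem:Kuz}
There are absolute constants $c_0,c_1,c_2>0$ such that, for any finite sequence
$\ba$ supported on one generator of each ideal,
\begin{multline*}
\sum_{\uppi}\omega_\uppi h(\nu_\uppi)\Big|\sum_n a_n\lambda_\uppi(n)\Big|^2
+c_0\int_{\BA_4}\omega_\nu h(\nu)\Big|\sum_n a_n\lambda_\nu(n)\Big|^2\nd\nu\\
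=c_1\|\ba\|^2\int_\BA G(\nu)|\nu|^2\nd\nu+c_2\SK(\ba),
\end{multline*}
where, with $\SH(z)=\SI_F(z)+\SI_F(-z)$,
\[
\SK(\ba)=\sum_{\epsilon\in\{1,i\}}\sum_c\sum_{m,n}a_m\bar a_n
\frac{S(m,\epsilon n;c)}{|c|^2}\SH\Big(\frac{2\pi\sqrt{\epsilon mn}}{c}\Big).
\]
\end{lem}

\begin{proof}
This is the formula of \cite[\S3]{Qi}. In \cite[\S4]{Qi}, by an argument that
needs only the rapid decay of $h$, its Bessel integral is shown to equal
\[
4\int_{\BC/\pi i\BZ}\cos(2\Re(z\cosh\rho))
\int_\BA e^{2i\Re(\nu\rho)}h(\nu)|\nu|^2\nd\nu\,\nd\rho .
\]
By Poisson summation in $p$, the inner integral is the periodization of
$F(\rho)+F(-\rho)$ modulo $\pi i$. Unfolding gives $4\SH(z)$.
\end{proof}

For $\mu,\nu\in\BA$ define
\[
\gamma(\nu)=i^{-|p|}\pi^{-i\kappa}
\frac{\Gamma((1+|p|+i\kappa)/2)}{\Gamma((1+|p|-i\kappa)/2)},\qquad
\gamma_\nu(\mu)=\gamma(\mu+\nu)\gamma(\mu-\nu).
\]
Both have modulus $1$. For $f\in C_c^\infty(\BC^\times)$ define $f_\nu$ by
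$\tilde f_\nu(\mu)=\gamma_\nu(\mu)\tilde f(-\mu)$. The Vorono\"i formula below
is a case of \cite{IT}; we recall its derivation to fix the normalization.

\begin{lem}\label{lem:Vor}
For $\uppi\in\Pi_c$ and $\alpha\delta\equiv1\ (\mathrm{mod}\ c)$,
\[
\sum_m\frac{\lambda_\uppi(m)}{|m|}e\Big[\frac{\alpha m}{c}\Big]
f\Big(\frac m{c^2}\Big)
=\sum_n\frac{\lambda_\uppi(n)}{|n|}e\Big[-\frac{\delta n}{c}\Big]f_{\nu_\uppi}(n).
\]
\end{lem}

\begin{proof}
Write $\mathrm a(y)=\mathrm{diag}(y,1)$,
$\mathrm n(x)=\big(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\big)$, and
$\mathrm w=\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$.
The Kirillov model of $\uppi$ for the character $e[\,\cdot\,]$ contains $f$; say
$f(y)=\mathcal W(\mathrm a(y))$ for a Whittaker function $\mathcal W$. The local
functional equation \cite[\S6]{JL} says that
$\mathcal W(\mathrm a(y)\mathrm w)=f_{\nu_\uppi}(y)$. The two sides are now the
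values of the cusp form
$\sum_m\lambda_\uppi(m)|m|^{-1}\mathcal W(\mathrm a(m)g)$ at
$g=\mathrm n(\alpha/c)\mathrm a(c^{-2})$ and at
$g=\mathrm n(-\delta/c)\mathrm w$. These points are $\PGL_2(\CO)$-equivalent.
\end{proof}

For $|\nu|\ge1$, Stirling's formula gives
\[
\gamma(\nu)=\chi_\nu\Big(\frac{\nu}{2\pi e}\Big)+O\Big(\frac1{|\nu|}\Big),\qquad
\partial_\kappa\log\gamma(\nu)=i\log\frac{|\nu|}{2\pi}+O\Big(\frac1{|\nu|}\Big).
\]
Hence, for $|\nu|\ge2$ and $|\mu|\le|\nu|/2$,
\begin{equation}\label{eq:Stirling}
\gamma_\nu(\mu)=(-1)^p\chi_\mu\Big(\frac{-\nu^2}{4\pi^2}\Big)e^{i\Phi_\nu(\mu)}
+O\Big(\frac1{|\nu|}\Big),\qquad
\partial_\kappa\gamma_\nu(\mu)\ll\frac{1+|\mu|}{|\nu|},
\end{equation}
where
\[
\Phi_\nu(\mu)=\Re\big((\nu+\mu)\log(1+\mu/\nu)-(\nu-\mu)\log(1-\mu/\nu)-2\mu\big).
\]
This phase is defined for complex $\nu$ as well. By direct calculation,
\begin{gather}
\Phi_\nu(\mu)\ll|\mu|^3/|\nu|^2,\qquad
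\partial_t\Phi_\nu(\mu)=\log|1-\mu^2/\nu^2|,\label{eq:Phi1}\\
\chi_\mu(\nu^2/\nu_0^2)e^{i\Phi_\nu(\mu)-i\Phi_{\nu_0}(\mu)}
=\exp\Big(2i\Re\int_{\nu_0}^{\nu}\operatorname{artanh}(\mu/w)\nd w\Big),
\label{eq:Phi2}
\end{gather}
along any path on which $|w|\ge2|\mu|$.

\section{Analysis for the Bessel Integral}

In \cite[\S4]{Qi} a factor $|z|^2$ is extracted from the Bessel integral by
partial integration. With Proposition \ref{prop:bilinear}, this falls just short
of a convergent $c$-sum. We choose test functions that allow a higher power.

Let $\nu_0\in\BC$, $D\ge1$, and $T=|\nu_0|+D$. Write $F\prec S$ if
\[
F(\rho)=SD^2e^{2i\Re(\nu_0\rho)}Q(D\rho)
\]
with $Q$ in a fixed bounded subset of $C_c^\infty(\BC)$. This implies
$\|F\|_*\ll SD^2$. Differentiation replaces $S$ by $TS$. Multiplication by
$\sinh\rho$ or its conjugate replaces $S$ by $S/D$, and multiplication by
$\cosh\rho$ or its conjugate preserves $S$. Our test functions are
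\begin{align}
G(\nu)&=T^{-4}|\nu^2+1|^2g((\nu-\nu_0)/D),\label{eq:G1}\\
G(\nu)&=(1+\lambda|\nu/D|^2)g_0(\nu/D)\qquad(\nu_0=0),\label{eq:G2}
\end{align}
where $g$ is any fixed real function with $\hat g\in C_c^\infty(\BC)$, and
\[
\lambda=D^2\int_\BC\hat g_0(D\rho)|\sinh\rho|^2\nd\rho\Big/
\int_\BC\hat g_0(D\rho)|\cosh\rho|^2\nd\rho,\qquad 0<\lambda\ll1 .
\]

\begin{lem}\label{lem:Bessel}
In both cases $F\prec T^2$, and $\SI_F(z)$ is a sum of $O(1)$ terms
\[
(z/TD)^j(\bar z/TD)^k\SI_{F_{jk}}(z),\qquad 3\le j+k\le6,\quad F_{jk}\prec T^2 .
\]
\end{lem}

\begin{proof}
Under the Fourier transform, multiplication by $i\nu$ and $i\bar\nu$ becomes
$\partial=\partial/\partial\rho$ and $\bar\partial$. This gives $F\prec T^2$.

In the case \eqref{eq:G1}, let $F_0\prec1$ be the transform of
$g((\nu-\nu_0)/D)$. Then
\begin{equation}\label{eq:parts}
\begin{gathered}
F=-T^{-4}(\partial^3-\partial)(\bar\partial^3-\bar\partial)F_0,\\
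(\partial^3-\partial)e^{iz\cosh\rho}
=-(iz^3\sinh^3\rho+3z^2\sinh\rho\cosh\rho)e^{iz\cosh\rho}.
\end{gathered}
\end{equation}
Partial integration yields four terms, with $j,k\in\{2,3\}$. They have
$F_{jk}\prec T^2$, because both $(TD)^3/D^3$ and $(TD)^2/D$ are at most $T^3$.

In the case \eqref{eq:G2}, we have $T=D$ and $F=-\partial\bar\partial\hat G$. So
$\SI_F(z)=|z|^2\SI_{F_1}(z)$ with $F_1=|\sinh\rho|^2\hat G\prec D^{-2}$. As
$\partial\bar\partial|\sinh\rho|^2=|\cosh\rho|^2$, the choice of $\lambda$ makes
$\int F_1=0$.

Any $Q\in C_c^\infty(\BR^2)$ of integral zero equals
$\partial_xQ_1+\partial_yQ_2$, where
\[
Q_1=\int_{-\infty}^x\big(Q(s,y)-u(s)q(y)\big)\nd s,\qquad
Q_2=u(x)\int_{-\infty}^yq(s)\nd s
\]
have compact support; here $q(y)=\int Q(x,y)\nd x$, and $u$ is a fixed bump of
mass $1$. After rescaling, $F_1=\partial F_2+\bar\partial F_3$ with
$F_2,F_3\prec D^{-3}$. One more partial integration produces the factors
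$z\sinh\rho$ and $\overline{z\sinh\rho}$. We obtain two terms with $j+k=3$ and
$F_{jk}\prec(TD)^3D^{-4}=T^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

Let $G$ be as in \eqref{eq:G1} or \eqref{eq:G2}, and let $\ba$ be supported on
$|n|\le N$. Split $\SK(\ba)$ into dyadic blocks $|m|\asymp N_1$,
$|n|\asymp N_2$, and put $C=\sqrt{N_1N_2}/TD$. For $|c|\le C$ we apply
Proposition \ref{prop:bilinear} to $F$. For $|c|>C$ we apply it to the $F_{jk}$
of Lemma \ref{lem:Bessel}, absorbing the powers of $\sqrt m$, $\sqrt n$ and
their conjugates into the sequences. Since
$\sum_c\min(1,C^3/|c|^3)\ll C^2$ for every $C>0$, the block contributes
\[
\ll\Big(\frac{N_1}{N_2}+\frac{N_2}{N_1}\Big)^{1/2}T^2D^2C^2\|\ba\|^2
\ll(N_1+N_2)\sqrt{N_1N_2}\,\|\ba\|^2 .
\]
The dyadic sums are geometric, and so
\begin{equation}\label{eq:K}
\SK(\ba)\ll N^2\|\ba\|^2 .
\end{equation}

If $|\nu_0|\ge4D$, then \eqref{eq:G1} with $g=g_0$ is non-negative, and is
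$\gg1$ on $\BD(\nu_0,D)$. If $|\nu_0|<4D$, we enlarge the disc to $\BD(0,5D)$
and use \eqref{eq:G2}. In either case Lemma \ref{lem:Kuz} and \eqref{eq:K} give
\begin{equation}\label{eq:disc}
\Delta(\BD(\nu_0,D),N)\ll(|\nu_0|+D)^2D^2+N^2\qquad(D\ge1).
\end{equation}

For \eqref{eq:area} we may assume that $\Omega$ is bounded, as the area is
infinite otherwise. By the Vitali lemma there are $\nu_j\in\Omega$ such that the
discs $\BD(\nu_j^2,r_j)$, $r_j=|\nu_j|+N$, are disjoint, and each $\nu\in\Omega$
satisfies $|\nu^2-\nu_j^2|\le5r_j$ for some $j$. The larger of $|\nu\pm\nu_j|$
is at least $|\nu_j|$, so the smaller is at most
\[
D_j=\min\big(5r_j/|\nu_j|,\sqrt{5r_j}\big).
\]
We have $D_j\ge1$ and $(|\nu_j|+D_j)D_j\le10r_j$. So \eqref{eq:disc} yields
$\Delta(\Omega,N)\ll\sum_jr_j^2$, which proves \eqref{eq:area}.

Finally, a rectangle is covered by $O((1+K/D)(1+P/D))$ discs of radius
$D=\min(T,1+N/T)$ with centers in it. Each contributes $O((T+N)^2)$ by
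\eqref{eq:disc}, and \eqref{eq:product} follows. \qed

\section{Proof of Theorems \ref{thm:lower} and \ref{thm:lattice}}

The idea is that the forms in a flat rectangle have nearly the same Vorono\"i
formula on a suitable test function. One short sum may then be rewritten as a
long sum in many nearly orthogonal ways, one for each fraction $\alpha/c$. We
add these up.

\subsection{Short Sums}

A \emph{cell} is a segment $I=\{\nu_0+x:-1/2<x<1/2\}$ with $\nu_0\in\BA$.

\begin{lem}\label{lem:cell}
There is an absolute $\eta_0>0$ such that the following holds when
$T=|\nu_0|+1$ is large. If $\bb$ is supported on at most $2T$ ideals, all with
$|n|\le\eta_0T$, then $\SC(I,\bb)\gg T^2\|\bb\|^2$.
\end{lem}

\begin{proof}
Use \eqref{eq:G1} with $D=1$ and $g(\nu)=(1-4|\nu|^2)g_0(R\nu)$. For a large
constant $R$ we have $\int_\BA g>0$, since the line $p=0$ contributes $\gg1/R$
and the other lines $O(1/R^2)$. The function $h$ is $O(1)$ on $\pm I$ and
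non-positive elsewhere on $\BA$. Also
$\int_\BA G(\nu)|\nu|^2\nd\nu=T^2\int_\BA g+O(T)$. So for small $\eta_0$, Lemma
\ref{lem:Kuz} and \eqref{eq:K} give $(\SC+\SE)(I,\bb)\gg T^2\|\bb\|^2$. By
Cauchy--Schwarz, $\SE(I,\bb)\ll T^{1+\eps}\|\bb\|^2$.
\end{proof}

\subsection{From Short Sums to Long Sums}\label{sec:device}

Let $\eta>0$ be small, and let $T$ be large in terms of $\eta$. Until $\eta$ is
fixed, no implied constant depends on it. Suppose that
\[
1\le Y\le M\le2\eta T,\qquad y_0\in\BC,\quad|y_0|\asymp T^2/Y .
\]
Write $\langle\mu\rangle=1+|\mu|/M$, and let $\|\cdot\|$ denote the $L^2$-norm
on $\BA$ or on $(\BC^\times,\nd^\times y)$. Let $\phi$ be a smooth function on
$\BA$, supported in $|\mu|\le T/10$, such that
\begin{equation}\label{eq:phi}
\|\langle\mu\rangle^5\phi\|\ll1,\qquad\|\partial_t\phi\|\ll\eta .
\end{equation}
Fix $\Theta\in C_c^\infty(1/2,2)$ with $\Theta(1)=1$, and put
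\[
f(y)=\frac{\Theta(|y/y_0|)}{4\pi^2}\int_\BA\phi(\mu)\chi_\mu(y/y_0)\nd\mu .
\]
Let $\CF$ be a non-empty set of reduced fractions $\alpha/c$, distinct modulo
$\CO$, with $C<|c|\le2C$. Given numbers $\epsilon_{\alpha/c}$ of modulus $1$,
define
\[
a_m=\frac1{|m|}\sum_{\alpha/c\in\CF}\epsilon_{\alpha/c}\,
e\Big[\frac{\alpha m}c\Big]f\Big(\frac m{c^2}\Big).
\]

\begin{lem}\label{lem:device}
{\rm(1)} The sequence $\ba$ is supported on $|m|\le8C^2|y_0|$, and
$\|\ba\|^2\ll\#\CF$.

{\rm(2)} Let $I$ be a cell in $T/2\le|\nu|\le T$. Let $n_0\in\CO$ and
$\nu_0\in\BC$ satisfy $|n_0|\asymp Y$ and $4\pi^2n_0y_0=-\nu_0^2$. Let
$b(y)=B(y/n_0)$, where $B$ is smooth and supported in $\BD(1,1/2)$. Assume that
\begin{gather}
\|\langle\mu\rangle^5\tilde B\|\ll1,\qquad
\sum_n|b(n)/n|^2\gg M^2/Y^2,\label{eq:B}\\
\big\|\chi_\mu(\nu^2/\nu_0^2)e^{i\Phi_\nu(\mu)}\phi(\mu)-\tilde B(\mu)\big\|
\ll\eta\qquad(\nu\in I).\label{eq:match}
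\end{gather}
Assume also that $b(n)\ne0$ for at most $T$ values of $n$, and that for these
$n$ we have $e[\delta n/c]=\epsilon_{\alpha/c}$ for all $\alpha/c\in\CF$, where
$\alpha\delta\equiv1\ (\mathrm{mod}\ c)$. If $\eta$ is small enough, then
\[
\SC(I,\ba)\gg(\#\CF)^2\,T^2M^2/Y^2 .
\]
\end{lem}

\begin{proof}
Write $\Theta(x)=\int_\BR\theta(\tau)x^{i\tau}\nd\tau$, with $\theta$ entire and
of rapid decay in horizontal strips. Then
$\tilde f(-\mu)=\chi_{-\mu}(y_0)\phi_*(\mu)$, where $\phi_*$ is the convolution
of $\phi$ with $\theta$ in the variable $t$. Since $\int\theta=1$, we have
$\|\phi_*-\phi\|\ll\eta$ by \eqref{eq:phi}. Moreover, $\phi_*$ is entire in $t$
and vanishes for $|k|>T/10$. On each line $\Im t=\sigma$ with $|\sigma|\le2$,
\begin{equation}\label{eq:phistar}
\|\langle\mu\rangle^5\phi_*\|\ll1,\qquad
\phi_*\ll_A|t|^{-A}\quad\text{if }|\Re t|\ge T/5 .
\end{equation}

(1) The support is clear. Put $f^c(y)=f(y/c^2)/|y|$. By \eqref{eq:phistar} and
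Plancherel, its derivatives of order $j\le3$ have $L^2(\BC)$-norm
$\ll(M/C^2|y_0|)^j\ll C^{-2j}$. By Poisson summation,
\[
\sum_mf^c(m)\overline{f^{c'}(m)}\,e[\xi m]\ll
\sum_{u\in\CO}(1+C^2|\xi-u|)^{-3}.
\]
Take $\xi=\alpha/c-\alpha'/c'$ and sum over $\alpha'/c'$. The points of
$\CF+\CO$ are $1/4C^2$ apart, so the result is $O(1)$. This proves (1).

(2) For $\nu\in I$ put $E_\nu=(-1)^pf_\nu-b$. For $X=1,2,4,\dots$ we claim that
\begin{equation}\label{eq:claim}
\sum_{X/2<|n|\le X}\big(|E_\nu(n)|^2+|\partial_\kappa E_\nu(n)|^2\big)
\ll(M^2+X^2)\min\Big(\eta,\frac{X^4}{Y^4},\frac{Y^4}{X^4}\Big).
\end{equation}
Lemma \ref{lem:hybrid} with $C=1$, summed over discs of radius $M$ and dualized,
gives
\begin{equation}\label{eq:sample}
\sum_{|n|\le X}\Big|\int_\BA\psi(\mu)\chi_{-\mu}(n)\nd\mu\Big|^2
\ll(M^2+X^2)\|\langle\mu\rangle^2\psi\|^2 .
\end{equation}
Now $\tilde E_\nu=(-1)^p\gamma_\nu(\mu)\chi_{-\mu}(y_0)\phi_*
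-\chi_\mu(n_0)\tilde B$. Replacing $\phi_*$ by $\phi$, and then using
\eqref{eq:Stirling} and \eqref{eq:match}, we find $\|\tilde E_\nu\|\ll\eta$.
Hence
\[
\|\langle\mu\rangle^2\tilde E_\nu\|^2\le
\|\tilde E_\nu\|\,\|\langle\mu\rangle^4\tilde E_\nu\|\ll\eta .
\]
For $|t|\le T/5$ and $|k|\le T/10$ we have $|\mu|\le|\nu|/2$, so
$\partial_\kappa\gamma_\nu(\mu)\ll\eta\langle\mu\rangle$ by
\eqref{eq:Stirling}. The range $|t|>T/5$ is negligible by \eqref{eq:phistar}.
Thus $\|\langle\mu\rangle^2\partial_\kappa\tilde E_\nu\|\ll\eta$, and
\eqref{eq:sample} gives the first bound in \eqref{eq:claim}.

The other two bounds follow from the first if $X\asymp Y$. Otherwise $b(n)=0$,
and we shift the $t$-contour in
\[
f_\nu(n)=\frac1{4\pi^2}\int_\BA\gamma_\nu(\mu)\phi_*(\mu)\chi_{-\mu}(y_0n)\nd\mu .
\]
With $w=(1+|p|+i\kappa)/2$, the shifts $\kappa\mapsto\kappa-2i$ and
$\kappa\mapsto\kappa+2i$ multiply $\gamma(\nu)$ by $w(\bar w-1)/\pi^2$ and by
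$\pi^2/\bar w(w-1)$ respectively. So for $\Im t=\mp2$ and $|\Re t|\le T/5$, both
$\gamma_\nu(\mu)$ and its $\kappa$-derivative are $O(T^{\pm4})$, while
$\chi_{-\mu}(y_0n)$ acquires the factor $|y_0n|^{\mp2}\asymp(T^2X/Y)^{\mp2}$.

If $X>Y$, we move the whole line to $\Im t=-2$, crossing no pole. If $X<Y$, we
move only the segment $|\Re t|\le T/5$ to $\Im t=2$; no pole is met because
$|\mu\pm\nu|\ge T/4$ on that segment. In both cases the rest of the contour is
negligible by \eqref{eq:phistar}, and \eqref{eq:sample} completes the proof of
\eqref{eq:claim}.

Give functions of $\uppi$ the norm
$\|x\|_I^2=\sum_{\nu_\uppi\in\pm I}\omega_\uppi|x_\uppi|^2$, and choose the sign
of $\nu_\uppi$ so that $\nu_\uppi\in I$. We remove the dependence of
$E_{\nu_\uppi}$ on $\uppi$ by the inequality
$\sup_I|u|^2\ll\int_I(|u|^2+|u'|^2)$, and apply \eqref{eq:disc} with $D=1$ to
each dyadic block. By \eqref{eq:claim}, uniformly in $\xi\in\BC$,
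\begin{align*}
\Big\|\sum_n\frac{\lambda_\uppi(n)}{|n|}e[\xi n]E_{\nu_\uppi}(n)\Big\|_I
&\ll\sum_X\frac{(T+X)(M+X)}{X}
\min\Big(\eta^{1/2},\frac{X^2}{Y^2},\frac{Y^2}{X^2}\Big)\\
&\ll\eta^{1/4}\,TM/Y,
\end{align*}
since $(T+X)(M+X)/X\ll(TM/Y)\max(X/Y,Y/X)$. Now Lemma \ref{lem:Vor} and the
assumption on $\epsilon_{\alpha/c}$ give
\[
\SC(I,\ba)^{1/2}\ge\#\CF\,\Big(\Big\|\sum_n\frac{\lambda_\uppi(n)b(n)}{|n|}\Big\|_I
-O\big(\eta^{1/4}TM/Y\big)\Big).
\]
No two points in the support of $b$ are associates, and they all have
$|n|\ll\eta T$. So the first norm is $\gg TM/Y$ by Lemma \ref{lem:cell} and
\eqref{eq:B}.
\end{proof}

From now on fix $\beta\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$, and a
smooth function $V$ supported in $\BD(0,1/10)$ with $V(0)=1$.

\subsection{Proof of Theorem \ref{thm:lower}}

The rectangle contains $\gg KP$ disjoint cells on which $|\nu|\asymp T$. Lemma
\ref{lem:cell}, for the sequence supported on the unit ideal, gives
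\begin{equation}\label{eq:trivial}
\Delta_c(\Omega,N)\gg T^2KP .
\end{equation}
For the other two terms, assume first that
\begin{equation}\label{eq:veryflat}
L\le\eta^2T,\qquad dL^2\le\eta T^2W .
\end{equation}
Then $T/2\le|\nu|\le T$ on $\Omega$. Put $Y=M=\eta T/W$ and $\Lambda=L/W$, so
that $1\le\Lambda\le\eta Y$. Let $n_0\in\CO$ be within distance $1$ of
$n_*=i\bar\iota\nu_0Y/|\nu_0|$. Set $y_0=-\nu_0^2/4\pi^2n_0$, and
\begin{gather*}
b(y)=B(y/n_0)=\frac{Y}{\sqrt\Lambda}\,\beta(\Re(y-n_0))\,
\beta\Big(\frac{\Im(y-n_0)}{\Lambda}\Big),\\
\phi(\mu)=V(\mu/T)e^{-i\Phi_{\nu_0}(\mu)}\tilde B(\mu).
\end{gather*}
The function $B$ is supported in $\BD(1,3\eta)$, and its derivatives of order
$j$ have norm $O(Y^j)$. So \eqref{eq:B} holds, and
$\|\partial_t\tilde B\|\ll\|B\log|y|\|\ll\eta$. Together with \eqref{eq:Phi1},
this gives \eqref{eq:phi}.

To verify \eqref{eq:match}, put $\sigma=\iota L/\nu_0$. Then $n_*\sigma$ is
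purely imaginary, and $\Im\sigma\ll Ld/T^2$. On the support of $b$ we have
$\Re(y-n_*)\ll1$ and $\Im(y-n_*)\ll\Lambda$. Hence, by \eqref{eq:veryflat},
\[
\Re(y\sigma)\ll L/T+\Lambda Ld/T^2\ll\eta,\qquad
\Im(y\sigma)\ll YL/T=\eta\Lambda .
\]
So the derivative of $b(e^{s\sigma}y)$ at $s=0$ has norm $O(\eta)$. Its Mellin
transform is $-i\Re(\mu\sigma)\tilde b(\mu)$. Since also
$W|\mu|/T\le\eta\langle\mu\rangle$, we obtain
\begin{equation}\label{eq:localized}
\big\|\big(|\Re(\mu\sigma)|+W|\mu|/T\big)\tilde B\big\|\ll\eta .
\end{equation}

Let $\nu\in\Omega$ and $|\mu|\le T/10$. In \eqref{eq:Phi2} we go first along the
long axis and then across it. The second leg contributes $O(W|\mu|/T)$. On the
first leg $\Im(\nu_0/w)\ll Ld/T^2$. Since $\operatorname{artanh}$ preserves both
the real and the imaginary axis, we have there
\[
\Re\big(\iota\operatorname{artanh}(\mu/w)\big)\ll|\Re(\iota\mu/w)|
\ll|\Re(\iota\mu/\nu_0)|+|\mu|Ld/T^3 .
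\]
By \eqref{eq:veryflat}, the phase in \eqref{eq:Phi2} is therefore
$O(|\Re(\mu\sigma)|+W|\mu|/T)$. Also $V(\mu/T)-1\ll|\mu|/T$ for all $\mu$. So
\eqref{eq:match} follows from \eqref{eq:localized}, for every cell in $\Omega$.

Now fix $\eta$ small enough for Lemma \ref{lem:device}. Define $C$ by
$8C^2|y_0|=N$, so that $C^2\asymp N/TW$, and suppose that $C\ge1$. All $n$ with
$b(n)\ne0$ lie on the line $\Re n=\Re n_0$. So we may take
$\epsilon_{\alpha/c}=e[\delta n_0/c]$ and let $\CF$ consist of the reduced
\emph{rational} fractions in $[0,1)$ with $C<c\le2C$. Then $\#\CF\gg C^2$.
Summing Lemma \ref{lem:device} over $\gg LW$ disjoint cells, we get
\begin{equation}\label{eq:mid}
\Delta_c(\Omega,N)\gg T^2LW\cdot\#\CF\gg TLN .
\end{equation}
If $L=W$, then $b(n)\ne0$ only for $n=n_0$, and all Gaussian fractions are
allowed. Then $\#\CF\gg C^4$, and
\begin{equation}\label{eq:last}
\Delta_c(\Omega,N)\gg T^2W^2C^4\gg N^2 .
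\end{equation}
For $C<1$ we have $N\ll TW$, and the bounds $TLN$ and $N^2$ both follow from
\eqref{eq:trivial}.

It remains to remove \eqref{eq:veryflat}. Any rectangle contains a square of
side $1$ at distance $\asymp T$ from the origin. This square satisfies
\eqref{eq:veryflat} when $T$ is large, so \eqref{eq:last} gives the term $N^2$.
If $L_0\le10W/\eta^2$, then $TL_0N\ll T^2W^2+N^2$ and we are done. Otherwise
take the sub-rectangle with the same long axis and the same $W$, with $L$
replaced by $\eta^2L_0/10$, and with center $\nu_0\pm\iota L/2$. For one choice
of sign this center has modulus at least $\max(|\nu_0|,L/2)\ge T/5$. The
sub-rectangle then satisfies \eqref{eq:veryflat}, and \eqref{eq:mid} gives the
term $TL_0N$. \qed

\subsection{Proof of Theorem \ref{thm:lattice}}

Here we exploit the peak of the Bessel kernel at its turning point. The effect
of this peak on sums of Hecke eigenvalues over $\mathbb Q$ is studied by
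Carmichael \cite{Carmichael}.

Assume $J\ge1$. In \S\ref{sec:device} take $y_0=-z/4\pi^2$, $Y=T^2/N$,
$M=\eta T^{2/3}$, and
\[
B(y)=M\beta(M|y-1|),\qquad\phi(\mu)=V(\mu/T)\tilde B(\mu),
\]
with $\CF=\{0/1\}$, $\epsilon_{0/1}=1$, and $C=1/2$. If $C_0\ge1/\eta$, then
$1\le Y\le M$. The bounds \eqref{eq:phi} hold. The sequence $\ba$ is supported
on $|m|\le N$ and has $\|\ba\|\ll1$.

Let $n_0$ be counted by $J$, and let $\nu_0=\sqrt{zn_0}$. Then
$Y/4\le|n_0|\le Y\le M$. So $b(n)\ne0$ only for $n=n_0$, and \eqref{eq:B} holds.
For $\nu\in\BD(\nu_0,T^{1/3})$, \eqref{eq:Phi1} gives
\[
\chi_\mu(\nu^2/\nu_0^2)e^{i\Phi_\nu(\mu)}V(\mu/T)-1
\ll|\mu|T^{-2/3}+|\mu|^3T^{-2}\ll\eta\langle\mu\rangle^3,
\]
whence \eqref{eq:match}. Fix $\eta$. By Lemma \ref{lem:device}, the
$\gg T^{2/3}$ disjoint cells in this disc contribute
$\gg T^{2/3}T^2M^2/Y^2\gg N^2$ to $\SC(\Omega,\ba)$.

The sequence $\ba$ does not depend on $n_0$. For $n\ne n'$ counted by $J$ we
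have $|\sqrt{zn}\pm\sqrt{zn'}|\ge N/2T>2T^{1/3}$, so the discs are disjoint even
up to sign. The theorem follows. \qed

\section{Proof of Theorem \ref{thm:curved} and Corollary \ref{cor}}

\subsection{Reductions}

By `negligible' we mean $O_{A,\eps}(T^{-A})$ for all $A$. It is enough to prove
\eqref{eq:curved} with $T^{O(\eps)}$. In view of \eqref{eq:product}, we may
assume that $T$ is large, $N\le T^2$, and $L_0\le T^{-5\eps}L$. The last
condition implies $d\ge T^{10\eps}W$. We may also assume that $\ba$ is supported
on $N/2<|n|\le N$.

For a point $\nu_1$ of the long axis, put
\[
T_1=|\nu_1|\in[d,T],\qquad L_1=T^{-2\eps}LT_1/T,\qquad
L_2=T_1\sqrt{W/d}=L_0T_1/T .
\]
Then $W\le L_2\le L_1\le T^{-2\eps}T_1$. The axis is covered by
$O(T^{2\eps}\log T)$ segments with centers $\nu_1$ and half-lengths $L_1$.
(If $L\le T/10$, then $T_1\asymp T$ throughout; otherwise divide the range of
$T_1$ dyadically.) So it suffices to bound the constant of each corresponding
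$L_1\times W$ rectangle by
\begin{equation}\label{eq:goal}
T^{O(\eps)}\big(T_1^2L_1W+T_1L_2N+N^2L_1/L_2\big).
\end{equation}

We apply Lemma \ref{lem:Kuz} with
\[
G(\nu)=T_1^{-4}|\nu^2+1|^2g_0(s_1/L_1+is_2/W),\qquad
\nu=\nu_1+\iota(s_1+is_2).
\]
The diagonal term is $O(S\|\ba\|^2)$, where $S=T_1^2L_1W$. Put
$\sigma=\iota\rho=x+iy$ and $\nu'=\bar\iota\nu_1$, so that $|\Im\nu'|=d$. Then
$F(\rho)=e^{2i\Re(\nu'\sigma)}Q(\sigma)$, where
\begin{equation}\label{eq:Q}
\partial_x^j\partial_y^kQ\ll_{j,k}SL_1^jW^k,\qquad
|L_1x+iWy|\le1/10\ \text{ on the support of }Q .
\end{equation}
In particular $|\sigma|\le1/10W\le1/5$ on this support.

If $|z|\le T_1W$, then $|z\sinh\rho|\le T_1/5$. So the phase
$2\Re(\nu_1\rho\pm z\cosh\rho)$ has derivative $\gg T_1$ in the direction of
$\bar\nu_1$, and its higher derivatives are $O(T_1L_1)$. Each partial
integration saves $L_1/T_1\le T^{-2\eps}$. If we first use \eqref{eq:parts},
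which applies equally to the present $G$, we get $\SH(z)\ll|z|^4T^{-A}$. By the
trivial bound for $S(m,n;c)$, these terms of $\SK(\ba)$ are negligible. There
remain $O(\log T)$ dyadic ranges
\[
|c|\asymp C,\qquad C\ge1,\qquad Z=N/C\gg T_1W .
\]

\subsection{Separation of Variables}

As in \cite{DI} and \cite[\S2]{Qi}, we separate $m$ and $n$ by a Mellin
transform. We need the standard bound for a non-degenerate phase
\cite[Ch.~VIII, \S\S2--3]{Stein}: if $u\in C_c^\infty(\BC)$ is fixed, and $q$ is
a fixed holomorphic function with $q''\ne0$ on the support of $u$, then
\begin{equation}\label{eq:SP}
\int_\BC u(\rho)e^{i\Re(\zeta q(\rho)+\zeta'\rho)}\nd\rho\ll1/|\zeta|
\qquad(\zeta,\zeta'\in\BC).
\end{equation}
By Mellin inversion with a smooth cutoff, for $|w|\asymp Z$ we have
\[
\cos(2\Re w)=\int_\BA\xi(\mu)\chi_\mu(w^2)\nd\mu .
\]
Here $\xi(\mu)\ll1/Z$ by \eqref{eq:SP} with $q=\exp$. By partial integration,
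$\xi(\mu)\ll|\mu|^{-A}$ unless $\mu\ll Z$. On taking $w=z\cosh\rho$, we obtain
for $|z|\asymp Z$
\begin{equation}\label{eq:HMellin}
\SH(z)=2\int_\BA\xi(\mu)\SJ(\mu)\chi_\mu(z^2)\nd\mu,\qquad
\SJ(\mu)=\int_\BC Q(\sigma)e^{i\Psi(\sigma)}\nd\sigma,
\end{equation}
where
\[
\Psi(\sigma)=2\Re(\nu'\sigma+\mu\ell(\sigma)),\qquad
\ell(\sigma)=\log\cosh(\bar\iota\sigma).
\]
The function $\ell$ is even with real Taylor coefficients, so
$\ell^{(j)}(iy)\in i^j\BR$. For $|\sigma|\le1/5$ we have
$0.9\le|\ell''|\le1.1$ and $|\ell'''|\le0.5$.

\begin{lem}\label{lem:J}
We have $\SJ(\mu)\ll T_1L_2$. For $\mu\ll Z$, the integral $\SJ(\mu)$ is
negligible unless $\mu$ is within $O(Z\vartheta)$ of the line $i\nu'\BR$, where
\[
\vartheta=T^\eps\big(L_1d/T_1^2+Z/T_1L_1\big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:Q}, the Fourier transform of $Q$ has $L^1$-norm $O(S)$. So
\eqref{eq:SP} with $q=\ell$ gives $\SJ(\mu)\ll S/|\mu|$. For $|\mu|\ge L_1d$
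this is at most $T_1^2W/d\le T_1L_2$.

Now let $|\mu|<L_1d$, so that $|\mu x|\le d/10$. Comparing $\sigma$ with $iy$,
we find
\[
|\partial_y\Psi+2\Im\nu'|\le0.22\,(|\Re\mu|/W+d),\qquad
|\partial_y^2\Psi+2\ell''(iy)\Re\mu|\le d/10 .
\]
If $|\Re\mu|\le Wd$, then $|\partial_y\Psi|\ge d$ and $\partial_y^2\Psi\ll Wd$,
and one partial integration bounds the $y$-integral by $O(S/d)$. If
$|\Re\mu|>Wd$, then $|\partial_y^2\Psi|\ge Wd$, and van der Corput's second
derivative test bounds it by $O(S/\sqrt{Wd})$. Integrating over $x$, we get
$\SJ(\mu)\ll S/L_1\sqrt{Wd}=T_1L_2$ in both cases.

For the second assertion let $\mu\ne0$, and put
\[
v=\bar\mu/|\mu|,\qquad R=|\Re(\nu'v)|,\qquad U=L_1|\Re v|+W .
\]
The distance from $\mu$ to $i\nu'\BR$ is $|\mu|R/T_1$. Let $\partial_v$ denote
the derivative in the direction $v$. Then $\partial_v^jQ\ll SU^j$, and
\begin{gather*}
|\partial_v\Psi-2\Re(\nu'v)|=2|\mu||\Re\ell'(\sigma)|\le0.22|\mu|/L_1,\\
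\partial_v^j\Psi=2|\mu|\Re\big(v^{j-1}\ell^{(j)}(\sigma)\big)
\ll|\mu|(|\Re v|+|x|)\ll|\mu|U/L_1\qquad(j\ge2).
\end{gather*}
In the second line we used that the real part vanishes when $\Re v=x=0$. If
$R\ge|\mu|/L_1$, each partial integration in the direction $v$ therefore saves
$U/R$. So $\SJ(\mu)$ is negligible unless $R\le|\mu|/L_1+T^\eps U$.

From $|\Re\nu'||\Re v|\le R+d$ and $T_1\le|\Re\nu'|+d$ we get
$T_1|\Re v|\le R+2d$. Since $T^\eps L_1/T_1\le T^{-\eps}$ and $W\ll Z/L_1$, the
condition on $R$ forces $R\ll T_1\vartheta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curved}}

Insert \eqref{eq:HMellin} into $\SK(\ba)$, open the Kloosterman sums, and apply
Cauchy--Schwarz. By Lemma \ref{lem:J}, the variable $\mu$ may be confined to a
box with sides $O(Z)$ and $O(Z\vartheta)$. Let $M=1+N/C^2\ll Z$. The box is
covered by $O(Z(M+Z\vartheta)/M^2)$ discs of radius $M$, and on each of them
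Lemma \ref{lem:hybrid} gives $O(C^4M^2\|\ba\|^2)$. Hence the range $|c|\asymp C$
contributes
\[
\ll\frac{T_1L_2}{C^2Z}\cdot C^4Z(M+Z\vartheta)\|\ba\|^2
\ll T_1L_2N(1+C\vartheta)\|\ba\|^2,
\]
where we used $Z\vartheta\ge Z^2/T_1L_1\gg1$. Finally, as $C\ll N/T_1W$ and
$L_2\le L_1$,
\[
C\vartheta\ll T^\eps\frac N{T_1}\Big(\frac{L_1}{L_2^2}+\frac1{L_1}\Big)
\ll T^\eps\frac{NL_1}{T_1L_2^2}.
\]
This proves \eqref{eq:goal}, and with it the theorem. \qed

\subsection{Proof of Corollary \ref{cor}}

Here $T\asymp L=K$ and $d=p_0$. So $L/L_0\ll1+\sqrt{p_0/P}$, and
$TL_0N\ll K^3P+KN^2/p_0$. Also $N^2\le KN^2/p_0\le KN^{4/3}p_0^{1/3}$. Thus
Theorem \ref{thm:curved} gives
\[
\Delta(\Omega,N)\ll K^\eps\big(K^3P+KN^{4/3}p_0^{1/3}+N^2\sqrt{p_0/P}\big).
\]
By monotonicity we may replace $P$ by $\max(P,N^{4/3}p_0^{1/3}/K^2)\le K$, and
the upper bound follows.

The lower bound follows from Theorem \ref{thm:lower}, unless $N/K^{4/3}$ and
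$K^2/N$ both exceed a large constant. In that case let
$j=\lceil p_0/\sqrt N\rceil$ and $z=(p_0/j)^2\in[N/4,N]$. For $n=(l-ij)^2$ we
have $\sqrt{zn}=l\sqrt z-ip_0$. There are $\gg K/\sqrt N$ integers $l$ with
$0.8K\le l\sqrt z\le0.9K$. Since $P\ge2K^{1/3}$, the corresponding $n$ are all
counted by $J$ in Theorem \ref{thm:lattice}, applied with $T=|K-ip_0|$. Hence
$\Delta_c(\Omega,N)\gg KN^{3/2}$, and the term $K^3P$ comes from
\eqref{eq:trivial}. \qed

\end{document}
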